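\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\dtw}{d_{\mathrm{DTW}}}
\newcommand{\stitle}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ones}{ones}
\DeclareMathOperator{\LCS}{LCS}

\title{Optimal Non-Adaptive Recovery from\\ Dynamic Time Warping Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown binary sequence of length at most $n$ is to be recovered from its dynamic time warping (DTW) distances to query sequences of length $O(n)$. The queries may use $k$ extra characters besides $0$ and $1$. Hu, Li, Woodruff, Zhang and Zhang showed that $n+2$ non-adaptive queries suffice for $k=2$, and recently that $3n$ suffice for $k=1$. Their lower bound for constant $k$ is $\Omega(n/\log n)$. We prove that with two extra characters the query complexity is $\Theta(n/\log n)$. More generally, it is
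\[
\Theta\Bigl(\frac{n}{k\log(2n/k)}\Bigr)\qquad\text{for all }2\le k\le n .
\]
The upper bound is deterministic and non-adaptive, uses characters of $O(\log n)$ bits, and has a polynomial-time decoder. The lower bound holds for randomized adaptive algorithms. We also show that the logarithmic saving is not available for every alignment distance. Non-adaptive recovery from insertion--deletion distance, or from longest common subsequence lengths, needs $\Omega(n)$ queries over any alphabet, which matches the known upper bound.
\end{abstract}

\section{Introduction}

In exact recovery from a distance oracle, a binary sequence $s$ of unknown length at most $n$ is hidden. An algorithm submits query sequences $q$, receives the distances $d(s,q)$, and must output $s$. It is \emph{non-adaptive} if all queries are fixed in advance. In that case the list of answers is a lossless embedding of sequences into a real vector space, whose dimension is the number of queries.

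For Hamming distance this is the coin-weighing problem, and $\Theta(n/\log n)$ queries are necessary and sufficient \cite{Lin64,CM66}. The saving over one query per bit comes from linearity: each answer is a sum of contributions from many known positions. Hu, Li, Woodruff, Zhang and Zhang \cite{HLWZZ23} introduced the problem for \emph{non-decomposable} distances, such as dynamic time warping (DTW) and edit distance. These distances are minima over alignments, so the input position that a query character meets depends on the whole input.

For DTW they proved that binary queries cannot distinguish all inputs, so extra characters are needed. They gave $n+2$ non-adaptive queries with two extra characters, four queries with $O(n)$ extra characters, and a lower bound of $\Omega(n/\log n)$ for any constant number of extra characters. The same authors \cite{HLWZZ26} have since obtained $3n$ non-adaptive DTW queries with the single extra character $1/2$, and $O(n)$ non-adaptive queries for edit distance, insertion--deletion distance and several related oracles. All of these linear bounds are a logarithmic factor above the counting bound. As far as we know, no $o(n)$ bound was known for DTW over an alphabet of constant size, even with adaptivity.

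\subsection{Our Contribution and Results}

We close the gap for DTW with two or more extra characters by improving the upper bound. We close it for insertion--deletion distance by improving the lower bound.

\stitle{Assumptions.}
We work in the model of \cite{HLWZZ23}. The input is $s\in\bits^\ell$, where $1\le \ell\le n$ and $\ell$ is unknown. Queries have length $O(n)$, and answers are exact. For DTW the extra characters are real numbers, chosen before the first query. Logarithms are to base $2$.

\begin{theorem}[Optimal DTW Exact Recovery]\label{thm:main}
Let $2\le k\le n$. There is an explicit set of
\[
O\Bigl(\frac{n}{k\log(2n/k)}\Bigr)
\]
queries, each of length at most $40n$, from whose DTW distances to $s$ every input $s$ can be recovered in polynomial time. The queries use $k$ extra characters, each a rational number of $O(\log n)$ bits. The bound is optimal up to a constant factor, even among randomized adaptive algorithms with $k$ arbitrary real extra characters.
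\end{theorem}

For $k=2$ the extra characters are $1/2$ and $1/2-\Theta(1/n)$, and the bound $n+2$ of \cite{HLWZZ23} becomes $\Theta(n/\log n)$. For $k=n$ the theorem gives a constant number of queries, in agreement with \cite[Appendix D]{HLWZZ23}. Throughout the range, adaptivity and randomness save at most a constant factor. Unlike the characters $1/3$ and $2/5$ in \cite{HLWZZ23}, our extra characters depend on $n$. The constant in our query bound is large, and we have not tried to reduce it.

\begin{theorem}[Lower Bound for Insertion--Deletion Distance]\label{thm:indel}
A deterministic non-adaptive algorithm that recovers every input from insertion--deletion distances, or from longest common subsequence (LCS) lengths, makes at least $\lfloor n/2\rfloor/4$ queries. A randomized non-adaptive algorithm with success probability $2/3$ needs at least $\lfloor n/2\rfloor/12$. Both bounds hold for queries of any length over any alphabet.
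\end{theorem}

Thus the $O(n)$ bounds for these two oracles in \cite[Appendix C]{HLWZZ26} are optimal. We do not settle DTW with exactly one extra character, or edit distance with unit-cost substitutions. Table~\ref{tab:summary} gives an overview.

\begin{table}[ht]
\centering
\caption{Non-adaptive exact recovery. \#EC is the number of extra characters.}\label{tab:summary}
\smallskip
\begin{tabular}{lllll}
\toprule
Oracle & \#EC & Earlier upper bound & Earlier lower bound & This paper\\
\midrule
DTW & $1$ & $3n$ \cite{HLWZZ26} & $\Omega(n/\log n)$ & remains open\\
DTW & $2$ & $n+2$ \cite{HLWZZ23} & $\Omega(n/\log n)$ & $\Theta(n/\log n)$\\
DTW & $2\le k\le n$ & $n+2$ \cite{HLWZZ23} & -- & $\Theta\bigl(\frac{n}{k\log(2n/k)}\bigr)$\\
Ins.--del., LCS & any & $O(n)$ \cite{HLWZZ26} & $\Omega(n/\log n)$ & $\Theta(n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Paper Roadmap}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tech} outlines the construction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dtw}, and Theorem~\ref{thm:indel} in Section~\ref{sec:indel}. Sections~\ref{sec:related} and~\ref{sec:open} discuss related work and the remaining questions.

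\section{Preliminaries}\label{sec:prelim}

We write $s[x]$ for the character at position $x$, and $s[x,y]$ for the substring from $x$ to $y$. The number of $1$'s in that substring is $\ones(x,y)$. A \emph{run} is a maximal substring of equal characters. We put $(x)_+=\max(x,0)$ and $h=1/2$. A superscript on a character or a sequence denotes repetition.

\begin{definition}[Matching and DTW Distance]
A \emph{matching} of a query $q$ with $s$ assigns a nonempty interval $I_t$ of input positions to each character $q[t]$. The first interval starts at $1$, the last ends at $\ell$, and $I_{t+1}$ starts at the last position of $I_t$ or immediately after it. The cost of the matching is $\sum_t\sum_{x\in I_t}|q[t]-s[x]|$. The minimum cost is $\dtw(s,q)$.
\end{definition}

This is the usual definition by warping paths. A matching has at most $\ell+\len(q)-1$ \emph{edges}, that is, pairs $(t,x)$ with $x\in I_t$. The distance is unchanged if we reverse both sequences, or if we \emph{complement} both by $c\mapsto 1-c$.

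\begin{definition}[Plain Query and Excess]
A query $q$ is \emph{plain} if its characters lie in $\{0,h,1\}$. The \emph{excess} of a matching of $q$ is twice its cost minus the number of $h$'s in $q$. We write $e(q)$ for the minimum excess.
\end{definition}

A character $h$ with interval $I$ contributes $|I|-1$ to the excess. A binary character contributes $2$ for each opposite bit in its interval. Hence $e(q)$ is a nonnegative integer, and one query reveals it.

\stitle{Extended alphabet.}
Let $K=k-1$, and let $\pi_1>\dots>\pi_K$ be the $K$ smallest primes above $200n$. They are $O(n\log n)$ by the prime number theorem. Put
\[
\theta_0=0,\qquad \theta_g=1/\pi_g\quad(1\le g\le K),\qquad h_g=1/2-\theta_g .
\]
Our $k$ extra characters are $h_0=h,h_1,\dots,h_K$. Note that $\theta_0<\theta_1<\dots<\theta_K$.

\begin{lemma}[Perturbation]\label{lem:perturb}
Let $q$ be a plain query of length at most $40n$. Obtain $q'$ by replacing some of its $h$'s with other extra characters. Then every optimal matching of $q'$ is an optimal matching of $q$.
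\end{lemma}
\begin{proof}
A matching has fewer than $41n$ edges, so its costs for $q$ and $q'$ differ by less than $41/200<1/4$. All costs for $q$ are multiples of $1/2$.
\end{proof}

The use of prime denominators to separate contributions comes from \cite[Appendix D]{HLWZZ23}.

\begin{lemma}[Separation]\label{lem:separate}
Integers $y_1,\dots,y_K\in[-2n,2n]$ can be computed in polynomial time from $\sum_g y_g\theta_g$.
\end{lemma}
\begin{proof}
Multiply the sum by $P=\prod_g\pi_g$. The result is congruent to $y_gP/\pi_g$ modulo $\pi_g$. This determines $y_g$ modulo $\pi_g$, and $\pi_g>4n$.
\end{proof}

\begin{theorem}[Coin Weighing, \cite{Lin64,CM66}; see also \cite{Bsh09}]\label{thm:coin}
For every $m\ge1$ one can construct, in polynomial time, a $0/1$ matrix $A$ with $m$ columns and $O(m/\log(2m))$ rows such that every $b\in\bits^m$ can be recovered from $Ab$ in polynomial time.
\end{theorem}

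\section{Our Techniques}\label{sec:tech}

\stitle{From rigidity to linear measurements.}
Suppose that every optimal matching of a plain query $h^jJ$ sends its first $j$ characters to positions $1,\dots,j$. By Lemma~\ref{lem:perturb}, this remains true when we perturb some of those characters. The change in the answer is then a linear function of $s$. It contains one subset sum for each of $h_1,\dots,h_K$, so Theorem~\ref{thm:coin} applies.

If $\ell$ were known, the query $h^\ell$ would have this property. A non-adaptive algorithm cannot afford to try every $\ell$. Nor is an approximation to $\ell$ enough: one surplus character can be absorbed anywhere, and the perturbation would then decide where. We need a small list of pairs $(j,J)$ that contains a suitable pair for every input.

\stitle{Finding a rigid query.}
As $j$ grows, $e(h^jJ)$ decreases in steps of $0$ or $1$. A step of $1$ followed by a step of $0$ forces the matching we want. So it is enough to find a tail $J$ for which both kinds of step occur, in this order, near a prescribed position.

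We use periodic tails $(0h^a)^i$ and $(1h^a)^i$. The excess is a convex function of $i$. Well inside a linear piece of slope $-v$, the tail behaves as if any number of its blocks could be bought at price $v$ each. If $1\le v\le a$ and both bits occur frequently nearby, then both kinds of step appear. The main point is that some choice of the bit and of $a\le8$ gives such a piece of width $\Omega(\ell)$. A grid with a constant number of values of $i$ therefore hits it. Near three equal bits we use price $0$ instead.

\stitle{The ends of the input.}
The argument needs both bits to occur after the prescribed position, so it does not reach the part of $s$ just before the last run. We read a short stretch there directly, with a variant of the monotonic queries of \cite{HLWZZ23}.

\section{Recovery with Non-Adaptive DTW Distance Oracle Queries}\label{sec:dtw}

\subsection{Lower Bound}

We first extend the counting argument of \cite{HLWZZ23} to keep track of $k$.

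\begin{theorem}[Lower Bound with $k$ Extra Characters]\label{thm:lower}
Fix a constant $C$, and let $1\le k\le n$. A randomized adaptive algorithm that uses $k$ extra characters and queries of length at most $Cn$, and recovers each input with probability at least $2/3$, needs $\Omega(n/(k\log(2n/k)))$ queries.
\end{theorem}
\begin{proof}
Fix the random choices so that the algorithm succeeds on at least $\frac23 2^n$ inputs of length $n$. An edge joins one of $k+2$ query characters to one of two bits. The numbers of edges of these $2k+4$ types determine the cost of a matching, and their sum is at most $C'n$, where $C'=\lceil C\rceil+1$. So a query has at most
\[
B=\binom{C'n+2k+4}{2k+4}
\]
possible answers, and $\log B=O(k\log(2n/k))$. If the algorithm makes at most $T$ queries, then $B^T\ge\frac23 2^n$.
\end{proof}

\subsection{Rigid Queries}

\begin{definition}[Rigid Pair]
Let $j\ge2$ and let $J$ be a plain sequence. The pair $(j,J)$ is \emph{rigid} for $s$ if
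\[
e(h^{j-1}J)>e(h^jJ)=e(h^{j+1}J).
\]
\end{definition}

Three queries tell the decoder whether a pair is rigid.

\begin{lemma}\label{lem:rigid}
For every $j\ge1$ and every plain $J$, possibly empty, we have $e(h^jJ)-e(h^{j+1}J)\in\{0,1\}$. If $(j,J)$ is rigid, then every optimal matching of $h^jJ$ has $I_t=\{t\}$ for all $t\le j$.
\end{lemma}
\begin{proof}
A new leading $h$ can be given the interval $\{1\}$ without changing the excess. Conversely, merging the intervals of the first two $h$'s raises the excess by at most $1$. This proves the first assertion.

Now take an optimal matching for a rigid pair. If $|I_t|\ge2$ for some $t\le j$, split this interval between two copies of $h$. This gives $e(h^{j+1}J)<e(h^jJ)$, a contradiction. So the first $j$ intervals are singletons. If two consecutive ones coincide, delete one of the two characters. This gives $e(h^{j-1}J)\le e(h^jJ)$, again a contradiction.
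\end{proof}

\noindent\textit{Tail construction.}
Let $c_0=10^8$. For a real number $N\in[c_0,n]$, let $\mathcal I_N$ consist of $n$ and all positive multiples of $\lceil N/10^6\rceil$ that are at most $N$. Define
\[
\mathcal J_N=\bigl\{(\beta h^a)^i:\ \beta\in\bits,\ 2\le a\le 8,\ i\in\mathcal I_N\bigr\}.
\]
This set has $O(1)$ members, each of length at most $9n$.

\begin{proposition}[Existence of Rigid Pairs]\label{prop:exist}
Let $c_0\le N\le n$ and $N/2<\ell\le N$. Let $p$ be an integer with $1\le p\le 3\ell/4$, and suppose that both bits occur in $s[p+31,\ell]$. Then $(j,J)$ is rigid for some $p<j<p+30$ and some $J\in\mathcal J_N$.
\end{proposition}

The proof uses four lemmas. For a bit $\beta$ and an integer $a\ge2$, put
\[
E(j,i)=e\bigl(h^j(\beta h^a)^i\bigr),\qquad G_v(j)=\min_{i\ge0}\bigl(E(j,i)+vi\bigr),
\]
where $j\ge1$ and $v\ge0$ are integers. By Lemma~\ref{lem:rigid}, both functions decrease by $0$ or $1$ when $j$ increases by $1$. The next definition and the first three lemmas are stated for $\beta=0$. Complementing gives the versions for $\beta=1$.

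\begin{definition}[Configuration]
A \emph{configuration} is a list of $i\ge0$ intervals $[l_t,r_t]$, called \emph{marks}, with
\[
1\le l_1\le r_1\le l_2\le\dots\le l_i\le r_i\le\ell .
\]
Given $j$, put $r_0=j-a$ and $l_{i+1}=\ell+1$. For $0\le t\le i$, the $t$-th \emph{gap} has length $\gamma_t=l_{t+1}-r_t-1$, which may be negative. The \emph{$j$-cost} of the configuration is
\[
\sum_{t=0}^{i}(\gamma_t-a)_+\;+\;2\sum_{t=1}^{i}\ones(l_t,r_t).
\]
\end{definition}

We do not require $r_0\le l_1$. The value of $r_0$ is chosen so that the initial gap costs $(l_1-1-j)_+$.

\begin{lemma}\label{lem:config}
$E(j,i)$ is the minimum $j$-cost of a configuration with $i$ marks.
\end{lemma}
\begin{proof}
The marks are the intervals of the $0$'s of the query. A block of $b\ge1$ copies of $h$ must cover the $u\ge0$ input positions lying strictly between its neighboring marks, or between a mark and an end of the input. It therefore contributes at least $(u-b)_+$ to the excess. For any configuration, all blocks can attain this bound. If $u\ge b$, divide the $u$ positions into $b$ intervals. If $0<u<b$, use singletons with repetitions. If $u=0$, put the whole block on the adjacent endpoint of a mark. Finally, $b=j$ for the first block and $b=a$ for the others.
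\end{proof}

The next proof uses the standard exchange argument for paths with Monge weights; see, for example, \cite{AST94}.

\begin{lemma}[Convexity]\label{lem:convex}
Suppose that $s$ has a $0$ after position $j$. Then $E(j,i)$ is nonincreasing and convex in $i$, and $E(j,i)=G_0(j)$ for all $i\ge\ell$.
\end{lemma}
\begin{proof}
Let $s[x]=0$ with $x>j$, and take any configuration. If a mark $[l,r]$ contains $x$, replace it by $[l,x]$ and $[x,r]$. Otherwise add the mark $[x,x]$, which splits a gap into two of nonnegative lengths. Neither operation increases the $j$-cost. Hence $E(j,i)$ is nonincreasing in $i$.

For convexity, take optimal configurations with $i-1$ and $i+1$ marks. List their endpoints, followed by $\ell+1$, as $x_1\le\dots\le x_{2i-1}$ and $y_1\le\dots\le y_{2i+3}$. Put $x_0=y_0=j-a$. The $j$-cost is a sum of weights of consecutive pairs in the list. The weight $w(u,u')$ is alternately $(u'-u-1-a)_+$ and $2\ones(u,u')$. Both functions satisfy
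\begin{equation}\label{eq:monge}
w(u_1,u_3)+w(u_2,u_4)\le w(u_1,u_4)+w(u_2,u_3)\qquad(u_1\le u_2\le u_3\le u_4),
\end{equation}
the first by convexity and the second with equality.

Let $t\ge1$ be least with $x_t\ge y_{t+2}$. It exists because $x_{2i-1}=\ell+1$. If $x_{t-1}\le y_{t+1}$, then the lists
\[
(x_0,\dots,x_{t-1},y_{t+2},\dots,y_{2i+3})\quad\text{and}\quad(y_0,\dots,y_{t+1},x_t,\dots,x_{2i-1})
\]
describe two configurations with $i$ marks each. Applying \eqref{eq:monge} to $x_{t-1}\le y_{t+1}\le y_{t+2}\le x_t$ gives
\begin{equation}\label{eq:convex}
2E(j,i)\le E(j,i-1)+E(j,i+1).
\end{equation}
If $x_{t-1}>y_{t+1}$, the minimality of $t$ forces $t=1$, so $y_2<j-a$. Deleting the first mark of the second configuration then does not increase its $j$-cost. Thus $E(j,i)\le E(j,i+1)$. Since also $E(j,i)\le E(j,i-1)$, inequality \eqref{eq:convex} holds in this case too.

Finally, $E(j,0)\le\ell$. A nonincreasing convex sequence of nonnegative integers that starts at a value at most $\ell$ is constant from index $\ell$ on.
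\end{proof}

By Lemma~\ref{lem:config}, $G_v(j)$ is the minimum, over all configurations, of the $j$-cost plus a price $v$ for each mark. We now bound its change over a few consecutive values of $j$.

\begin{lemma}[Local Changes]\label{lem:local}
Let $1\le j\le\ell-3$.
\begin{enumerate}
\item[(a)] $G_v(j)-G_v(j+a+1)\le v+2s[j+1]$.
\item[(b)] $G_v(j+a+3)<G_v(j)$ if $v\ge1$ and $s[j+1,j+3]$ contains a $1$. The same holds if $v=0$, $a=2$ and $s[j+1,j+3]=111$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a configuration attaining $G_v(j+a+1)$. If $l_1\le j+1$, its $j$-cost equals its $(j+a+1)$-cost. Otherwise prepend the mark $[j+1,j+1]$ and evaluate the result at $j$. The new initial gap is free, and the gap after the new mark costs as much as the old initial gap. The new mark costs $2s[j+1]$ and has price $v$.

(b) Take a configuration attaining $G_v(j)$, and let $t$ be the number of its marks that end at or before $j+3$. Delete these marks and replace $l_{t+1}$ by $\max(l_{t+1},j+4)$. Evaluate the result at $j+a+3$, so that the new value of $r_0$ is $j+3$. In terms of the old configuration, the new initial gap has length $(l_{t+1}-j-4)_+\le(\gamma_t)_+$. Later gaps are unchanged and marks only shrink. So the total does not increase. It decreases strictly in each of the following situations:
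\begin{enumerate}
\item[(i)] an old mark contains a $1$ at one of the positions $j+1,j+2,j+3$;
\item[(ii)] $v\ge1$ and $t\ge1$;
\item[(iii)] $r_t\le j$ and $\gamma_t>a$.
\end{enumerate}
Suppose that (i) and (ii) fail. Under the first hypothesis we have $t=0$. The first mark, if there is one, ends after $j+3$ and misses a $1$ in $[j+1,j+3]$. Hence $l_1\ge j+2$ and $\gamma_0>a$, so (iii) holds. Under the second hypothesis no mark meets $[j+1,j+3]$. Hence $r_t\le j$ and $l_{t+1}\ge j+4$, so $\gamma_t\ge3>a$ and (iii) holds again.
\end{proof}

\begin{lemma}[A Wide Linear Piece]\label{lem:wide}
Let $p\ge1$, suppose that both bits occur after position $p$, and let $L=\ell-p\ge21$. There are $\beta\in\bits$ and integers $2\le a\le8$ and $1\le v\le a$ such that
\[
E(p,i-1)-E(p,i)=v
\]
for at least $L/25000-1$ consecutive integers $i\in[1,\ell]$.
\end{lemma}
\begin{proof}
\textit{Choosing the tail.}
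A \emph{site} is an occurrence in $s[p+1,\ell]$ of one of the following patterns. Each has a type $(\beta,a)$.
\begin{center}
\begin{tabular}{ll}
\toprule
Pattern & Type\\
\midrule
$11111$ & $(0,2)$\\
$00000$ & $(1,2)$\\
$1\,0^{z}1^{w}0^{z'}1$ with $1\le z,w,z'\le4$ & $(0,\,w+\min(z,z'))$\\
\bottomrule
\end{tabular}
\end{center}
Every $21$ consecutive positions after $p$ contain a site. Indeed, if they do not contain five equal consecutive bits, then their first run of $1$'s ends within $8$ positions, and the third pattern is completed within $13$ more. There are eight types, so there are $M\ge\lfloor L/21\rfloor/8$ disjoint sites of one type $(\beta,a)$. Complementing if necessary, assume $\beta=0$.

\smallskip\noindent\textit{An optimal configuration.}
Take a configuration of minimum $p$-cost, over all numbers of marks. Subject to that, let it have the fewest marks, say $i_0$.

A mark with two or more positions contains no $1$. Otherwise remove the position of that $1$ from the mark, splitting the mark if necessary. This saves $2$ and adds at most $1$ to the gap costs. Also, if some marks lie in a run of $0$'s, we may replace them by that whole run without increasing the cost or the number of marks. So we may assume that
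\begin{equation}\label{eq:shape}
\text{each mark is a single $1$ or a whole run of $0$'s.}
\end{equation}

Call a mark \emph{cheap} if deleting it raises the cost by at most $a$. Consider a mark $[l,r]$ of length $\lambda$, between gaps of lengths $\gamma$ and $\gamma'$. Deleting it creates a gap of length $\gamma+\lambda+\gamma'$. Since $\gamma=\min(\gamma,a)+(\gamma-a)_+$, and likewise for $\gamma'$, the cost rises by at most
\begin{equation}\label{eq:delete}
\bigl(\min(\gamma,a)+\min(\gamma',a)+\lambda-a\bigr)_+-2\ones(l,r).
\end{equation}
For a mark on a single $1$ this is at most $a-1$, so such a mark is cheap.

\smallskip\noindent\textit{Each of the $M$ sites contains a cheap mark.}
First consider a site $11111$, so that $a=2$. If no mark meets it, add a mark on its middle position. This splits a gap into two of length at least $2$, which lowers the gap costs by $3$, while the new mark costs $2$. That contradicts optimality. So a mark meets the site, and by \eqref{eq:shape} it is a single $1$.

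Now consider a site $1\,0^z1^w0^{z'}1$, and assume that none of its $1$'s is marked. The substring $1\,0^z1^w$ has length greater than $a$. If it met no mark, it would lie in a gap of positive cost, and marking one of its $0$'s would lower the cost. So by \eqref{eq:shape} the run $0^z$ is a mark. The same argument applies to $0^{z'}$. The gap between these two marks has length $w$. For the shorter of them, \eqref{eq:delete} is at most $w+a+\min(z,z')-a=a$. Hence that mark is cheap.

\smallskip\noindent\textit{Counting slopes.}
The sites are disjoint, so there are at least $M$ cheap marks. Choose $\rho=\lceil M/2\rceil$ of them, no two consecutive in the configuration. Deleting them affects disjoint pairs of gaps, and therefore
\[
E(p,i_0-\rho)\le E(p,i_0)+a\rho .
\]
Put $\Delta_i=E(p,i-1)-E(p,i)$. These integers are nonincreasing in $i$ by Lemma~\ref{lem:convex}, and $\Delta_{i_0}\ge1$ by the choice of $i_0$. So $\Delta_1,\dots,\Delta_{i_0}$ are positive, and $i_0\le E(p,0)\le\ell$. The last $\rho$ of them sum to at most $a\rho$, so at least $\rho/(a+1)$ of those lie in $[1,a]$. Some value $v\in[1,a]$ therefore occurs at least
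\[
\frac{\rho}{a(a+1)}\ge\frac{\lfloor L/21\rfloor}{8\cdot2\cdot72}\ge\frac{L}{25000}-1
\]
times. Its occurrences are consecutive because the sequence is monotone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We find $J\in\mathcal J_N$ such that, as $j$ increases from $p$ to $p+30$, the value $e(h^jJ)$ drops at some step and stays constant at a later step. Some drop is then immediately followed by a constant step, which gives a rigid pair. Lemma~\ref{lem:convex} applies to all $j\in[p,p+30]$, for either value of $\beta$.

\smallskip\noindent\textit{Case 1: $s[p+1,p+14]$ contains three equal consecutive bits.}
Complementing if necessary, assume $s[u+1,u+3]=111$ with $p\le u\le p+11$. Take $J=(0h^2)^n$. By Lemma~\ref{lem:convex}, $e(h^jJ)=G_0(j)$ on $[p,p+30]$. Lemma~\ref{lem:local}(b) gives a drop between $u$ and $u+5$. Lemma~\ref{lem:local}(a) gives $G_0(u+5)-G_0(u+8)\le2$, so one of the next three steps is constant.

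\smallskip\noindent\textit{Case 2: every three consecutive positions of $s[p+1,p+14]$ contain both bits.}
Take $\beta,a,v$ from Lemma~\ref{lem:wide}, and again assume $\beta=0$. Since $\ell-p\ge N/8$, the lemma gives at least
\[
N/200000-1\ge\lceil N/10^6\rceil+61
\]
consecutive indices in $[1,\ell]$. They include $i-30,\dots,i+31$ for some $i\in\mathcal I_N$. Thus $E(p,i')+vi'$ is constant for $i-31\le i'\le i+31$. Take $J=(0h^a)^i$.

Fix $j\in[p,p+30]$ and put $\varphi(i')=E(j,i')+vi'$. We have $0\le E(p,i')-E(j,i')\le30$, so any two values of $\varphi$ on $[i-31,i+31]$ differ by at most $30$. Moreover, $\varphi$ is convex and integer-valued. If $\varphi(i-1)<\varphi(i)$, then $\varphi(i+31)\ge\varphi(i)+31$, which is impossible. Symmetrically, $\varphi(i+1)<\varphi(i)$ is impossible. So $i$ minimizes $\varphi$, that is,
\[
e(h^jJ)=G_v(j)-vi\qquad(p\le j\le p+30).
\]
Since $s[p+1,p+3]$ contains a $1$, Lemma~\ref{lem:local}(b) gives a drop between $p$ and $p+a+3\le p+11$. Choose $u\in[p+11,p+13]$ with $s[u+1]=0$. Lemma~\ref{lem:local}(a) gives $G_v(u)-G_v(u+a+1)\le v\le a$. So one of these $a+1$ steps is constant, and $u+a+1\le p+22$.
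\end{proof}

\subsection{Reading the Ends of the Input}

The following queries adapt the monotonic queries of \cite[Section 6.3]{HLWZZ23}. A leading bit absorbs the first run, so the number of queries does not depend on the length of that run.

\begin{lemma}\label{lem:ends}
For each integer $R\ge1$ there is a set of $O(1+R/K)$ queries, each of length at most $2n+1$, whose answers determine $\ell$, the length $f$ of the first run of $s$, and $s[1,\min(\ell,f+R)]$.
\end{lemma}
\begin{proof}
The queries $0$ and $1$ return the numbers of $1$'s and $0$'s in $s$. They determine $\ell$, and they determine $s$ if it is constant. Assume that it is not.

If $s$ starts with $1$, then $e(1^nh^n)=0$. If $s$ starts with $0$, then $e(1^nh^n)=2f$. To see the lower bound, note that either the $1$'s of the query cover the whole first run, or all $n$ of them lie inside it. For the upper bound, give the first $1$ the interval $[1,f+1]$, put the other $1$'s on position $f+1$, and give the $h$'s singletons. So $1^nh^n$, $0^nh^n$ and their reversals reveal the bits and lengths of the first and last runs. In particular we know $f$ and the position $z\ge f$ of the last $0$. It remains to find $b_1,\dots,b_R$, where
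\[
b_x=s[f+x]\ \text{ for }1\le x\le z-f,\qquad b_x=0\ \text{ for }x>z-f .
\]

Let $\beta=s[1]$. Let $g(1)\le\dots\le g(2n)$ lie in $\{0,\dots,K\}$, with $g(t)=K$ for $t>n$. We claim that the query $q=\beta\,h_{g(1)}\cdots h_{g(2n)}$ satisfies
\begin{equation}\label{eq:ends}
\dtw(s,q)=\sum_{t=1}^{2n}h_{g(t)}+2\Bigl(\sum_{x=1}^{n}\theta_{g(x)}b_x+(\ell-z)\theta_K\Bigr).
\end{equation}
The character $h_g$ costs $h_g$ on a $0$ and $h_g+2\theta_g$ on a $1$. Match $\beta$ to the first run, the next $z-f$ characters to positions $f+1,\dots,z$, and the last $\ell-z$ characters to positions $z+1,\dots,\ell$. Put all remaining characters on position $z$. This matching has the cost in \eqref{eq:ends}.

The same matching has excess $0$ for $\beta h^{2n}$. By Lemma~\ref{lem:perturb}, every optimal matching of $q$ therefore keeps $\beta$ inside the first run and gives singletons to all other characters. The $t$-th of these is at a position at most $f+t$. So position $f+x$ is covered by some $h_{g(t)}$ with $t\ge x$, and $\theta_{g(t)}\ge\theta_{g(x)}$. Also, the last $\ell-z$ characters equal $h_K$ and lie after position $z$, where all bits are $1$. Adding these contributions gives the lower bound in \eqref{eq:ends}.

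For each multiple $d$ of $K$ with $0\le d\le R+K$, and for both values of $\beta$, ask this query with $g(t)=\min((t-d)_+,K)$ for $t\le n$. The decoder uses the answers with $\beta=s[1]$. By \eqref{eq:ends} and Lemma~\ref{lem:separate}, the answer for $d$ yields
\[
b_{d+1},\ \dots,\ b_{d+K-1}\qquad\text{and}\qquad \ell-z+\sum_{x\ge d+K}b_x .
\]
Subtracting the sum of the $K$ numbers obtained for $d+K$ from the last of these gives $b_{d+K}$.
\end{proof}

\subsection{Exact Recovery with Two or More Extra Characters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, put
\[
m=\bigl\lceil\sqrt{n/K}\,\bigr\rceil,\qquad W=Km,\qquad R=c_0W,
\]
and let $A$ be the matrix of Theorem~\ref{thm:coin} with $m$ columns. For a positive multiple $p$ of $W$, the \emph{window} ending at $p$ consists of the positions
\[
x(g,u)=p-W+(g-1)m+u\qquad(1\le g\le K,\ 1\le u\le m).
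\]

\noindent\textit{Query construction.}
We ask the following queries, together with their reversals.
\begin{enumerate}
\item The queries of Lemma~\ref{lem:ends} with parameter $R$.
\item For each $N\in\{n,n/2,n/4,\dots\}$ with $N\ge c_0$, each positive multiple $p\le N$ of $W$, each $p<j<p+30$, and each $J\in\mathcal J_N$:
\begin{enumerate}
\item[(a)] the plain queries $h^{j-1}J$, $h^jJ$ and $h^{j+1}J$;
\item[(b)] for each row $r$ of $A$, the query $q_r$ obtained from $h^jJ$ by writing $h_g$ at position $x(g,u)$, for all $g$ and all $u$ with $A_{ru}=1$.
\end{enumerate}
\end{enumerate}
Each query has length at most $n+30+9n\le40n$. There are at most $\sum_NN/W\le 2n/W\le2m$ pairs $(N,p)$, and $O(1)$ pairs $(j,J)$ for each of them. Since $m^2=\Theta(n/k)$, the total number of queries is
\[
O\Bigl(m+\frac{m^2}{\log(2m)}\Bigr)=O\Bigl(\frac{n}{k\log(2n/k)}\Bigr).
\]

\noindent\textit{Algorithm to recover $s$.}
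The queries in item 1 give $\ell$. They give all of $s$ if $s$ is constant or $\ell\le R$, so assume neither holds. Their reversals give the position $f'$ just before the last run, and every bit at a position greater than $f'-R$. Let $N$ be the member of $\{n,n/2,\dots\}$ with $N/2<\ell\le N$. Then $N>R\ge c_0$.

We show how to find $s[x]$ for each $x\le\lceil\ell/2\rceil$. The reversed queries give the other half in the same way. The window containing $x$ ends at
\[
p=W\lceil x/W\rceil\le\ell/2+W\le3\ell/4 .
\]
If $f'\le p+30$, then $x>p-W\ge f'-W-30>f'-R$, so $s[x]$ is already known.

Otherwise both bits occur in $s[p+31,\ell]$. By Proposition~\ref{prop:exist}, one of the pairs $(j,J)$ listed for $(N,p)$ is rigid, and the answers in item 2(a) identify such a pair. By Lemmas~\ref{lem:perturb} and~\ref{lem:rigid}, an optimal matching of $q_r$ is optimal for $h^jJ$ and has $I_t=\{t\}$ for all $t\le j$. Replacing $h$ by $h_g$ changes the cost by $+\theta_g$ on a $1$ and by $-\theta_g$ on a $0$. Therefore
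\[
\dtw(s,q_r)-\dtw(s,h^jJ)=\sum_{g=1}^{K}\theta_g\sum_{u=1}^{m}A_{ru}\bigl(2s[x(g,u)]-1\bigr).
\]
Lemma~\ref{lem:separate} recovers the $K$ inner sums. Doing this for every row gives, for each $g$, the product of $A$ with the binary vector $(s[x(g,u)])_{u=1}^m$. Theorem~\ref{thm:coin} then recovers the whole window, including $s[x]$. Every step takes polynomial time.
\end{proof}

\section{Recovery with Non-Adaptive Insertion--Deletion Distance Oracle Queries}\label{sec:indel}

The insertion--deletion distance between $s$ and $q$ is $\len(s)+\len(q)-2\LCS(s,q)$. So a query distinguishes two inputs of equal length under this distance exactly when it does so under $\LCS$. For these oracles the unknown length is an obstacle that no choice of queries can remove, even when the input has a single $1$.

\begin{proof}[Proof of Theorem~\ref{thm:indel}]
Let $m=\lfloor n/2\rfloor\ge1$ and $s_{a,b}=0^a10^b$. Consider the $m^2$ pairs
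\[
(s_{a+1,b},\ s_{a,b+1})\qquad(0\le a,b<m).
\]
The two inputs of a pair are distinct and have the same length, which is at most $n$. We show that any query $q$ distinguishes at most $4m$ of these pairs.

Let $z$ be the number of $0$'s in $q$. Let $U$ be the set of all $u$ such that some $1$ of $q$ is preceded by exactly $u$ zeros. The longest common subsequence of $s_{a,b}$ and $q$ that has no $1$ has length $\min(a+b,z)$. The longest one that uses a $1$ of $q$ preceded by $u$ zeros has length
\[
1+\min(a,u)+\min(b,z-u)\le1+\min(a+b,z).
\]
Equality holds exactly when $u$ lies between $a$ and $z-b$, inclusive, in either order. Hence
\[
\LCS(s_{a,b},q)=\min(a+b,z)+\chi(a,b),
\]
where $\chi(a,b)=1$ if $U$ meets the closed interval with endpoints $a$ and $z-b$, and $\chi(a,b)=0$ otherwise.

Fix $b$ and let $a$ increase. The interval first shrinks and then grows, so $\chi$ changes value at most twice. The same holds when $a$ is fixed and $b$ increases. If $q$ distinguishes the pair indexed by $(a,b)$, then $\chi(a+1,b)\ne\chi(a,b+1)$, so one of these two values differs from $\chi(a,b)$. This happens for at most $2m+2m$ pairs.

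A deterministic algorithm must distinguish all $m^2$ pairs, so it makes at least $m/4$ queries. For a randomized algorithm, run it on both inputs of a pair with the same random choices. Both outputs are correct with probability at least $1/3$, and in that event some query distinguishes the pair. If there are at most $T$ queries, summing over the pairs gives $4mT\ge m^2/3$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest papers are \cite{HLWZZ23,HLWZZ26}. From the first we take the model, the counting argument, the character $1/2$, monotonic queries and prime denominators. The second uses the periodic sequences $(\beta h)^i$ as query prefixes, followed by a block of $h$'s, to count equal adjacent bits in a prefix of the input. Our tails are similar sequences with longer periods, but their job is to fix the matching of the block of $h$'s, which then carries the measurements. Schaar, Froese and Niedermeier \cite{SFN20} describe optimal DTW matchings between two binary sequences.

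Coin weighing has been extended to $\ell_p$ distances on integer vectors by Fernandez, Woodruff and Yasuda \cite{FWY19}. For a graph distance, a non-adaptive query set is a resolving set, and Ruth and Lladser \cite{RL21} study such sets for edit distance. In that language, Theorem~\ref{thm:indel} gives a linear lower bound on the metric dimension of the insertion--deletion graph on binary sequences of length at most $n$.

\section{Open Problems}\label{sec:open}

First, the non-adaptive complexity of DTW recovery with one extra character remains between $\Omega(n/\log n)$ and $3n$. Our rigid queries use only $1/2$, but the measurements need a second character close to it. For the same reason, our proof does not cover rational extra characters that are independent of $n$.

Second, the non-adaptive complexity for edit distance with unit-cost substitutions remains between $\Omega(n/\log n)$ and $O(n)$. That distance has no small perturbations, so Lemma~\ref{lem:perturb} has no analogue. Substitutions also destroy the interval formula of Section~\ref{sec:indel}. Theorems~\ref{thm:main} and~\ref{thm:indel} show that both ends of this range occur for closely related distances.

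\end{document}
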